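\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mfF}{\mathfrak{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\majo}{\succsim}
\newcommand{\up}[1]{{\uparrow}#1}

\begin{document}

\title{Entropy and relative entropy without continuity or boundedness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gour and Tomamichel showed that, on finite alphabets, entropies are in bijection with the relative entropies that are continuous in their second argument. We determine what becomes of this correspondence without continuity, on arbitrary alphabets, and for more than two distributions. On finite alphabets we classify all additive $[0,\infty]$-valued functions of $d$ distributions that obey data-processing. Each is a unique mixture of explicit R\'enyi-type quantities, with no assumption on supports or finiteness. The proof gives conditions for matrix majorisation in large samples for every support pattern. On arbitrary alphabets we show that a relative entropy equals its R\'enyi mixture as soon as it is finite wherever that mixture is, and we identify exactly when this is automatic. The analogous statement for seven distributions is false.
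\end{abstract}

\section{Introduction}

The classical derivations of entropy by Shannon~\cite{shannon} and R\'enyi~\cite{renyi} postulate a rule for averaging. Gour and Tomamichel~\cite{GT} proposed to keep only monotonicity, additivity and a normalisation. Their main theorem says that the map
\begin{align}
\mfF(\D)(p):=\log n-\D\big(p\,\|\,u^{(n)}\big), \label{eq:F}
\end{align}
where $u^{(n)}$ is uniform on $n$ letters, is a bijection from relative entropies that are continuous in the second argument onto entropies. They gave an example showing that $\mfF$ is not injective without continuity, and asked whether all entropies are mixtures of R\'enyi entropies.

Much is now known about \emph{bounded} experiments, in which all likelihood ratios stay away from $0$ and $\infty$. Mu, Pomatto, Strack and Tamuz~\cite{MPST} proved that a finite additive monotone function of bounded pairs is a mixture of R\'enyi divergences, which essentially answers the question about entropies. Haapasalo~\cite{H1,H2} and Balsubramani~\cite{B} extended this to bounded $d$-tuples, building on the large-sample theorem of Farooq, Fritz, Haapasalo and Tomamichel~\cite{FFHT}. It is also shown in~\cite{B} that the mixing measure is unique in the bounded setting, and that boundedness cannot simply be dropped. For unequal supports on finite alphabets, Verhagen, Tomamichel and Haapasalo~\cite{VTH} obtained large-sample conditions for two particular support patterns, both with a point common to all supports.

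These results do not cover general support patterns when $d\geq3$. On infinite alphabets they do not cover unbounded pairs, such as two Gaussians. We address both gaps.
\begin{enumerate}
\item For every $d$ we classify all additive monotone functions of $d$ distributions on finite alphabets, with no further hypothesis (Theorem~\ref{thm:finite}). This rests on a large-sample theorem for all support patterns (Theorem~\ref{thm:large}).
\item We prove that finiteness alone forces the representation to extend to unbounded pairs on arbitrary alphabets (Theorem~\ref{thm:general}). For general $d$ this holds under a condition on the terms of order $\infty$, and that condition cannot be omitted (Proposition~\ref{prop:seven}).
\item We deduce the exact form of the correspondence between entropies and relative entropies (Theorem~\ref{thm:main}). Every fibre of $\mfF$ is a point or a copy of $[0,\infty]$, and an explicit criterion decides whether a relative entropy has a unique extension to arbitrary alphabets.
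\end{enumerate}
For pairs on finite alphabets, existence of the integral representation could also be assembled from~\cite{VTH} and~\cite{H1}. The main new content is the treatment of all support patterns and of unbounded experiments.

Section~\ref{sec:pre} collects preliminaries, and Section~\ref{sec:axioms} states the axioms and defines R\'enyi mixtures. Sections~\ref{sec:large} and~\ref{sec:finite} deal with finite alphabets, and Section~\ref{sec:general} with arbitrary ones. We return to the bijection in Section~\ref{sec:biject} and close with what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Conventions and notation}

Logarithms are natural, $0\cdot\infty=0$, and $[d]=\{1,\dots,d\}$. Operations on vectors are entry-wise, except that $v^\alpha:=\prod_l v_l^{\alpha_l}$ and $\alpha\cdot v:=\sum_l\alpha_lv_l$, where indices with $\alpha_l=0$ are omitted. We write $\one_C$ for the indicator vector of $C\subseteq[d]$, and put $\one=\one_{[d]}$ and $e_k=\one_{\{k\}}$.

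An \emph{experiment} is a tuple $P=(P_1,\dots,P_d)$ of probability measures on a standard Borel space, its alphabet. We denote by $v(x)\in\bbR_{\geq0}^d$ the vector of densities with respect to a dominating measure $\lambda$, and by $\E_k$ the expectation under $P_k$. An experiment is \emph{finite} or \emph{countable} if its alphabet is. In that case we use the counting measure, discard letters with $v(x)=0$, call the vectors $v(x)$ the \emph{rows}, and write $P=\sum_x[v(x)]$.

Products $P\otimes Q$ are taken component-wise. We write $P\majo Q$ if one channel (Markov kernel) takes $P_k$ to $Q_k$ for all $k$. A \emph{quantisation} of $P$ is its image under a measurable map to a finite or countable set.

\subsection{Relations of an experiment}

By a \emph{relation} we mean a statement of one of the following kinds, with $k,l\in[d]$ and $\emptyset\neq C\subseteq[d]$:
\begin{align*}
\text{(E)}\ \ P_k=P_l,\qquad \text{(A)}\ \ P_k\ll P_l,\qquad \text{(O)}\ \ \lambda\{x:\supp v(x)\supseteq C\}>0 .
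\end{align*}
Relation (O) says that some nonzero measure lies below all $P_k$ with $k\in C$. Channels preserve relations, and a relation holds for $P\otimes Q$ if and only if it holds for both factors.

For finite $U$, let $\cF(U)$ be the class of finite experiments that satisfy all relations of $U$. If $U$ has repeated components, so does every experiment satisfying its relations. We then keep only the first copy of each and lower $d$. Thus \emph{in every construction attached to $U$, its components are taken to be distinct}.

The next lemma adapts the matrix inversion argument of~\cite[Lemma 12]{FFHT} to unequal supports.

\begin{lemma}\label{lem:face}
For finite $U$ and $Q$, we have $Q\in\cF(U)$ if and only if $U^{\otimes n}\majo Q$ for some $n$.
\end{lemma}

\begin{proof}
Only the forward implication needs proof. Let $A_l$ be the set of words of length $n$ whose empirical distribution has the same support as $U_l$ and lies within a fixed small distance of $U_l$, so that the $A_l$ are disjoint. The matrix $M_{kl}=U_k^{\otimes n}(A_l)$ tends to the identity, and $M_{kl}=0$ unless $U_l\ll U_k$. Matrices with this pattern of zeros form a unital algebra. So for large $n$ the inverse $M^{-1}$ exists and has the same pattern.

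Send each word outside $\bigcup_lA_l$ to a letter of $Q$ whose row support contains the row support of the word. Such a letter exists by (O). Under hypothesis $k$ this produces a measure $r_k\ll Q_k$ whose mass tends to $0$. Put
\begin{align*}
w_k=\sum_l(M^{-1})_{kl}(Q_l-r_l).
\end{align*}
By (A), $w_k$ is supported in $\supp Q_k$. Since $w_k\to Q_k$, it is nonnegative for large $n$. It has mass one, because $Q_l-r_l$ has mass $\sum_jM_{lj}$. Outputting a sample from $w_l$ on $A_l$ completes a channel that takes $U_k^{\otimes n}$ to $\sum_lM_{kl}w_l+r_k=Q_k$.
\end{proof}

\subsection{Preordered semirings}

Let $S$ be a commutative semiring with a preorder $\majo$ compatible with sums and products. An element $P\majo1$ is \emph{power universal} if, for all nonzero $X\majo Y$, there is an $n$ with $YP^n\majo X$.

We consider multiplicative maps $\Phi:S\to\bbR_{\geq0}$ with $\Phi(1)=1$ that vanish exactly at $0$. Such a map is a \emph{real} homomorphism if it is additive, and a \emph{tropical} one if $\Phi(X+Y)=\max\{\Phi(X),\Phi(Y)\}$. It is \emph{degenerate} if $X\majo Y$ implies $\Phi(X)=\Phi(Y)$. We use the following case of Fritz's theorem~\cite[Theorem 8.6]{Fritz}, as stated in~\cite[Section 2]{FFHT}.

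\begin{theorem}[Fritz]\label{thm:fritz}
Let $\|\cdot\|:S\to\bbR_{>0}^d\cup\{0\}$ be a surjective semiring homomorphism vanishing only at $0$. Assume that $X\majo Y$ implies $\|X\|=\|Y\|$, and that any two elements with $\|X\|=\|Y\|$ have a common lower bound. Let $P$ be power universal and $\|Q\|=\|P\|$. Suppose that
\begin{enumerate}
\item $\Phi(P)>\Phi(Q)$ for every order-preserving, and $\Phi(P)<\Phi(Q)$ for every order-reversing, nondegenerate real or tropical homomorphism $\Phi$; and
\item $\Delta(P)>\Delta(Q)$ for every $k\in[d]$ and every additive order-preserving $\Delta:S\to\bbR$ with $\Delta(P)=1$ and $\Delta(XY)=\Delta(X)\|Y\|_k+\|X\|_k\Delta(Y)$.
\end{enumerate}
Then $P^n\majo Q^n$ for all sufficiently large $n$.
\end{theorem}

Here $\|X\|_k$ is the $k$-th coordinate of $\|X\|$. The cited statement also asks that $S$ be a zerosumfree preordered semidomain, which follows from the assumptions on $\|\cdot\|$.

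\section{Axioms and R\'enyi mixtures}\label{sec:axioms}

\subsection{Entropies, relative entropies and additive divergences}

\begin{definition}
An \emph{additive divergence} is a $[0,\infty]$-valued function $\D$, defined on all finite experiments or on all experiments, that vanishes on the one-letter experiment and satisfies
\begin{align*}
P\majo Q\implies\D(P)\geq\D(Q),\qquad \D(P\otimes Q)=\D(P)+\D(Q).
\end{align*}
It is a \emph{relative entropy} if $d=2$ and $\D(e_1\|u^{(2)})=\log2$.
\end{definition}

On finite alphabets this is the notion of relative entropy in~\cite{GT}. As there, an \emph{entropy} is a function from finite probability vectors to $\bbR_{\geq0}$ that reverses majorisation (after padding with zeros), is additive for products, and equals $\log2$ at $u^{(2)}$.

The basic examples are the R\'enyi entropies $H_a=\mfF(D_a)$ and the R\'enyi divergences $D_a(p\|q)=\frac1{a-1}\log\int p^aq^{1-a}$ for $a\in[0,\infty]$, with the usual limits and conventions~\cite{vEH}. In particular, $D_0(q\|p)=0$ if and only if $p\ll q$.

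\subsection{R\'enyi mixtures}

Fix a finite experiment $U$ and put $\up k=\{l:U_k\ll U_l\}$. Call $C\subseteq[d]$ \emph{closed} if $\up k\subseteq C$ for all $k\in C$. Let $V$ be the set of nonnegative vectors with closed support. It is stable under sums, products and square roots. An experiment satisfies the (A) relations of $U$ exactly when $v\in V$ almost everywhere.

For closed $C$ and $\alpha\in\bbR^d$ supported in $C$ with $\sum_l\alpha_l=1$, set
\begin{align*}
\chi_{C,\alpha}(v)=\begin{cases}v^\alpha&\text{if }\supp v\supseteq C,\\0&\text{otherwise,}\end{cases}
\qquad \Phi_{C,\alpha}(P)=\int\chi_{C,\alpha}(v)\,d\lambda .
\end{align*}
Note that $\chi_{\up k,e_k}(v)=v_k$ on $V$.

\begin{definition}\label{def:theta}
The space $\Theta(U)$ consists of two types of parameters $\theta$. For each, we define $D_\theta(P)$ when $P$ satisfies the relations of $U$.
\begin{itemize}
\item \emph{Type I:} $\theta=(k,\gamma,a)$, where $\gamma$ is a probability vector on $\up k\setminus\{k\}$ and $a\in[\frac12,\infty]$ is the \emph{order}. With $L=(e_k-\gamma)\cdot\log v$, put
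\begin{align*}
D_\theta(P)=\frac1{a-1}\log\E_k\,e^{(a-1)L}.
\end{align*}
This is read as $\E_kL$ for $a=1$, and as the $P_k$-essential supremum of $L$ for $a=\infty$.
\item \emph{Type II:} $\theta=(C,\alpha)$, where $C$ is a closed set for which $U$ satisfies (O), and $\alpha$ is a probability vector on $C$ with $\alpha_k\leq\frac12$ whenever $C=\up k$. Put $D_\theta(P)=-\log\Phi_{C,\alpha}(P)$.
\end{itemize}
For a finite Borel measure $\mu$ on $\Theta(U)$, the \emph{R\'enyi mixture} $R_{U,\mu}$ is
\begin{align*}
R_{U,\mu}(P)=\begin{cases}\int D_\theta(P)\,d\mu(\theta)&\text{if $P$ satisfies the relations of $U$,}\\ \infty&\text{otherwise.}\end{cases}
\end{align*}
\end{definition}

The space $\Theta(U)$ is a finite disjoint union of compact metric spaces, and $\theta\mapsto D_\theta(Q)$ is finite and continuous for $Q\in\cF(U)$. For type I with $a\neq1,\infty$, we have
\begin{align}
D_\theta=\frac{1}{a-1}\log\Phi_{\up k,\,ae_k+(1-a)\gamma}. \label{eq:typeI}
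\end{align}

There are two redundancies. A quantity of order $\frac12$ is twice one of type II, and a quantity of order $1$ equals $\sum_l\gamma_lD_1(P_k\|P_l)$. We obtain $\Theta^\circ(U)$ from $\Theta(U)$ by deleting all parameters of order $\frac12$, and those of order $1$ whose $\gamma$ is not one of the $e_l$.

The following facts are proved in Appendix~\ref{app:renyi}.

\begin{lemma}\label{lem:basic}
We have $D_\theta(U)>0$ for all $\theta\in\Theta(U)$. Moreover, every mixture $R=R_{U,\mu}$ has the following properties.
\begin{enumerate}
\item $R$ is an additive divergence on all experiments.
\item $R(P)$ is the supremum of $R(B)$ over the finite quantisations $B$ of $P$.
\item Let $T_1,T_2,\dots$ be countable experiments such that $T_i$ has a row with all entries at least $1-2^{-i}$. Then $\bigotimes_iT_i$ is carried by a countable set, and $R(\bigotimes_iT_i)\leq\sum_iR(T_i)$.
\end{enumerate}
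\end{lemma}

\section{Majorisation in large samples}\label{sec:large}

\begin{theorem}\label{thm:large}
Let $P$ and $Q$ be any finite experiments. If $Q\in\cF(P)$ and $D_\theta(P)>D_\theta(Q)$ for all $\theta\in\Theta(P)$, then $P^{\otimes n}\majo Q^{\otimes n}$ for all large $n$. Conversely, if this holds for some $n$, then $Q\in\cF(P)$ and the inequalities hold non-strictly.
\end{theorem}

Applying this to powers of $P$ and $Q$ gives the optimal conversion rate. The quantity $\sup\{m/n:P^{\otimes n}\majo Q^{\otimes m}\}$ equals $\inf_\theta D_\theta(P)/D_\theta(Q)$ if $Q\in\cF(P)$, and $0$ otherwise.

The converse part follows from Lemma~\ref{lem:basic}. For the direct part we follow the strategy of~\cite{FFHT,VTH}, with arguments that do not depend on the support pattern.

Take $U=P$. Let $S$ consist of $0$ and all finite formal sums $X=\sum_x[v(x)]$ of nonzero rows in $V$ that satisfy the (O) relations of $P$. We multiply by $[v][w]=[vw]$, with $[0]=0$ and $[\one]=1$. We write $X\majo Y$ if a channel takes each column of $X$ to the corresponding column of $Y$. Merging rows is a channel, and so is splitting a row into proportional parts. Note that $1+[v]\in S$ for all $v\in V$.

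Let $\|X\|$ be the sum of the rows. It is strictly positive for $X\neq0$, by (O) for singletons, and $X\majo[\|X\|]$. Normalising the columns of $X\ne0$ gives an element of $\cF(P)$. Hence, if $\|X\|=\|Y\|$, Lemma~\ref{lem:face} gives $YP^n\majo[\|X\|]P^n\majo X$ for some $n$. So $P$ is power universal, and Theorem~\ref{thm:large} follows from Theorem~\ref{thm:fritz} and the next proposition.

\begin{prop}\label{prop:spectrum}
Let $\Phi$ and $\Delta$ be maps of the kinds appearing in Theorem~\ref{thm:fritz}. On $\cF(P)$, each of $\Delta$, $\log\Phi$ (for order-preserving $\Phi$) and $-\log\Phi$ (for order-reversing $\Phi$) is a positive multiple of some $D_\theta$.
\end{prop}

We will twice use the following observation. If $b\in\bbR^d$ has two positive coordinates, then there are strictly positive $v,w$ with
\begin{align}
v^b=w^b=1<\Big(\frac{v+w}2\Big)^b. \label{eq:two}
\end{align}
Indeed, take $v=e^z$ and $w=e^{-z}$, where $z\neq0$ is supported on those two coordinates and $b\cdot z=0$.

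\begin{proof}[Proof of Proposition~\ref{prop:spectrum}, real homomorphisms]
Put $\chi(v)=\Phi(1+[v])-1$. Adding one copy of $1$ for each row shows that $\Phi(X)=\sum_x\chi(v(x))$. Expanding $(1+[v])(1+[w])$ gives $\chi(vw)=\chi(v)\chi(w)$, so $\chi(v)=\chi(\sqrt v)^2\geq0$.

Merging rows shows that $\chi$ is subadditive if $\Phi$ preserves order, and superadditive if $\Phi$ reverses it. On each ray it is additive and nonnegative, hence linear. It is thus convex or concave, and therefore continuous, on strictly positive vectors. There $\chi(v)=v^\alpha$ with $\sum_l\alpha_l=1$.

On indicators of closed sets, $\chi$ takes the values $0$ and $1$. By multiplicativity there is a nonempty closed $C$ such that $\chi(\one_{C'})=1$ exactly when $C'\supseteq C$. Since $\chi(v)=\chi(v\one_C)$, the vector $\alpha$ is supported in $C$. Every $v\in V$ is a strictly positive vector times an indicator, so $\chi=\chi_{C,\alpha}$. As $\Phi(P)>0$, relation (O) holds for $C$.

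In the superadditive case $\chi$ is increasing on strictly positive vectors, so $\alpha\geq0$. Either $(C,\alpha)$ is of type II, or $C=\up k$ and $\alpha_k>\frac12$ for some $k$. In the latter case $\alpha_k<1$ by nondegeneracy, and \eqref{eq:typeI} applies with $a=\alpha_k$.

In the subadditive case, \eqref{eq:two} shows that $\alpha$ has just one positive coordinate $\alpha_k$. In particular $\up k\subseteq C$. We have
\begin{align*}
1+\chi(\one_{\up k})\geq\chi(\one+\one_{\up k})=2^{\sum_{l\in\up k}\alpha_l}\geq2,
\end{align*}
so $C=\up k$. Nondegeneracy gives $\alpha_k>1$, and \eqref{eq:typeI} applies again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spectrum}, tropical homomorphisms]
Merging and splitting give $\Phi([(s+t)\one])=\max\{\Phi([s\one]),\Phi([t\one])\}$. So $t\mapsto\Phi([t\one])$ is multiplicative, nondecreasing and equal to $1$ at $t=2$. It therefore equals $1$ for all $t>0$.

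Suppose that $\Phi$ reverses order. Let $X,Y\neq0$ be such that each row support of $Y$ lies in a row support of $X$. For small $\eps$ we can subtract $\eps$ times each row of $Y$ from a corresponding row of $X$ without changing any support. The result $X'\in S$ satisfies $X'+[\eps\one]Y\majo X$, whence $\Phi(Y)\leq\Phi(X)$. This applies to $X$ and $X^2$ in both orders. Thus $\Phi(X)=1$, and $\Phi$ is degenerate.

Now suppose that $\Phi$ preserves order. On strictly positive vectors, $w\mapsto\Phi([w])$ is multiplicative, scale-invariant and quasi-convex. It is thus locally bounded above, so it equals $w^\beta$ with $\sum_l\beta_l=0$. By \eqref{eq:two}, $\beta$ has at most one positive coordinate.

For closed $C$, the element $E_C=1+[\one_C]$ satisfies $E_C^2+2=3E_C$. Hence $\max\{\Phi(E_C)^2,1\}=\Phi(E_C)$, that is, $\Phi(E_C)=1$. If a strictly positive $w$ agrees with $v$ on $C=\supp v$, then $[w]+[v]=[w]E_C$. Choosing such a $w(x)$ for each row of $X$ gives
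\begin{align}
\Phi(X)\leq\Phi\Big(\sum_x\big([v(x)]+[w(x)]\big)\Big)=\max_xw(x)^\beta. \label{eq:trop}
\end{align}

If $\beta=0$, then $1=\Phi([\|X\|])\leq\Phi(X)\leq1$ for $X\ne0$, and $\Phi$ is degenerate. So let $\beta_k>0$. Merging the rows of $E_{\up k}$ yields $\sum_{l\in\up k}\beta_l\leq0$, which forces $\beta$ to be supported in $\up k$. Letting $w_k(x)\to0$ in \eqref{eq:trop} whenever $v_k(x)=0$, we get
\begin{align*}
\Phi(X)\leq\max\{v(x)^\beta:v_k(x)>0\}.
\end{align*}
For the reverse inequality, move half of the row $v(x)$ and a fraction $\eps/2$ of every row to a new letter. The remaining rows still form an element of $S$, so $\Phi(X)\geq(v(x)+\eps\|X\|)^\beta$. Now let $\eps\to0$. We conclude that $\log\Phi=\beta_kD_\theta$ with $\theta$ of order $\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spectrum}, the maps $\Delta$]
We have $\Delta(1)=0$. Put $\xi(v)=\Delta(1+[v])$. As above, $\Delta(X)=\sum_x\xi(v(x))$, the function $\xi$ is subadditive and additive on rays, and
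\begin{align*}
\xi(vw)=\xi(v)w_k+v_k\xi(w).
\end{align*}
Writing $v=\sqrt v\sqrt v$ shows that $\xi(v)=0$ if $v_k=0$, and that $\xi(\one_{\up k})=0$. Hence $\xi(v)=\xi(v\one_{\up k})$. For $v_k>0$ it follows that
\begin{align*}
\xi(v)=\xi(v_k\one)+v_k\sum_{l\in\up k\setminus\{k\}}g_l(v_l/v_k),\qquad\text{where } g_l(st)=g_l(s)+g_l(t).
\end{align*}
The first term is additive in $v_k$, so it sums to $\xi(\one)=0$ over the rows of an experiment.

Apply subadditivity to the two vectors obtained from $\one$ by replacing entry $l$ with $s$ and with $t$. This gives $g_l\big((s+t)^2/(4st)\big)\leq0$, so $g_l\leq0$ on $[1,\infty)$. Thus $g_l$ is monotone, and $g_l=-\gamma_l\log$ with $\gamma_l\geq0$. Therefore $\Delta(Q)=\sum_l\gamma_lD_1(Q_k\|Q_l)$ on $\cF(P)$, and $\gamma\neq0$ because $\Delta(P)=1$.
\end{proof}

\section{Characterisation on finite alphabets}\label{sec:finite}

\begin{theorem}\label{thm:finite}
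For every $d$, the additive divergences on finite experiments are exactly the mixtures $R_{U,\mu}$ with $\mu$ concentrated on $\Theta^\circ(U)$. The relations of $U$ and the measure $\mu$ are uniquely determined by the divergence.
\end{theorem}

Once the domain of finiteness is identified, existence follows by the functional-analytic method of~\cite{MPST}; see also~\cite{H1}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}, existence]
Let $\D$ be an additive divergence. Only finitely many sets of relations occur among experiments with $\D<\infty$. Pick one such experiment for each set, and let $U$ be their product. Then $\D(U)<\infty$, and every experiment with $\D<\infty$ lies in $\cF(U)$. By Lemma~\ref{lem:face}, $\D$ is finite exactly on $\cF(U)$.

For $P\in\cF(U)$ write $f_P(\theta)=D_\theta(P)$. Suppose that $f_P\geq f_Q$. The experiment $P^{\otimes m}\otimes U$ has exactly the relations of $U$, and $mf_P+f_U>mf_Q$ everywhere. Theorem~\ref{thm:large} gives $m\D(P)+\D(U)\geq m\D(Q)$ for all $m$, so $\D(P)\geq\D(Q)$. If $\Theta(U)$ is empty, this shows that $\D=0$ on $\cF(U)$ and we are done.

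Otherwise, the rule $\Lambda\big((f_P-f_Q)/n\big)=(\D(P)-\D(Q))/n$ gives a well-defined positive $\mathbb Q$-linear functional on a rational subspace of $C(\Theta(U))$. It satisfies $|\Lambda f|\leq\D(U)\max|f/f_U|$. By continuity and the Hahn--Banach theorem, it extends to a real linear functional on $C(\Theta(U))$ with the same bound. The extension is positive because the bound is attained at $f_U$. The Riesz representation theorem gives a measure $\mu$ with $\D=R_{U,\mu}$. The two redundancies noted after Definition~\ref{def:theta} let us replace it by a measure on $\Theta^\circ(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}, uniqueness]
The domain $\cF(U)$ determines the relations of $U$. Let $\sigma$ be a finite signed measure on $\Theta^\circ(U)$ with $\int D_\theta(Q)\,d\sigma=0$ for all $Q\in\cF(U)$. We must show that $\sigma=0$.

Split $\Theta^\circ(U)$ into the sets $\Theta_\infty$, $\Theta_1$ and $\Theta_+$ of parameters of order $\infty$, order $1$ and order in $(1,\infty)$, and the remainder $\Theta_-$. On $\Theta_\pm$ we have $D_\theta=\rho_\theta\log\Phi_\theta$, where $\pm\rho_\theta>0$ and $\Phi_\theta$ is one of the $\Phi_{C,\alpha}$. We use two families of test experiments in $\cF(U)$:
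\begin{align*}
Q^{(t)}=[(1-t)\one]+[t\one]Q,\qquad G_\eps(w^1,\dots,w^m)=\Big[\one-\eps\sum_jw^j\Big]+\sum_j[\eps w^j],
\end{align*}
where $0<t<1$, $w^j\in V$ and $\eps$ is small. The value $D_\theta(Q^{(t)})$ is at most $D_\theta(Q)$. It equals $D_\theta(Q)$ on $\Theta_\infty$, $tD_\theta(Q)$ on $\Theta_1$, and $\rho_\theta\log(1-t+t\Phi_\theta(Q))$ on $\Theta_\pm$.

\emph{Order $\infty$.} Letting $t\to0$ gives $\int_{\Theta_\infty}D_\theta(Q)\,d\sigma=0$ for all $Q$. Identify $\theta\in\Theta_\infty$ with $\beta=e_k-\gamma$. Taking $Q=G_\eps(e^{z_1},\dots,e^{z_m})$ with $z_j\in\bbR^d$ and $\eps\to0$ shows that $\sigma|_{\Theta_\infty}$ annihilates all functions $\max\{0,\beta\cdot z_1,\dots,\beta\cdot z_m\}$. Their differences form a vector lattice that separates points and contains $1=\max\{0,\beta_1,\dots,\beta_d\}$. By the Stone--Weierstrass theorem, $\sigma$ vanishes on $\Theta_\infty$.

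\emph{The sets $\Theta_\pm$.} Fix $Q$ and put $y_\theta=(\Phi_\theta(Q)-1)/(\Phi_\theta(Q)+1)$. Then $|y_\theta|<1$ and $|\rho_\theta y_\theta|\leq D_\theta(Q)/2$. Taking $t=(1+r)/2$, we see that $\int_{\Theta_+\cup\Theta_-}\rho_\theta\log(1+ry_\theta)\,d\sigma$ is affine in $r\in(-1,1)$. Expanding in $r$ gives $\int\rho_\theta y_\theta^m\,d\sigma=0$ for all $m\geq2$.

The image of the finite measure $\rho_\theta y_\theta^2\,d\sigma$ under $\theta\mapsto y_\theta$ thus has vanishing moments, so it is zero. Hence $\int\rho_\theta g(y_\theta)\,d\sigma=0$ for every bounded Borel $g$ vanishing near $0$. By dominated convergence, this extends to all Borel $g$ with $|g(y)|\leq2|y|$.

Take $g(y)=2|y|/(1+|y|)$ on one side of $0$, and $g=0$ on the other. With $\psi_\theta=\min\{\Phi_\theta,1/\Phi_\theta\}$, we obtain $\int_{\Theta_\pm}\rho_\theta(1-\psi_\theta(Q))\,d\sigma=0$ for each sign separately. Since $\psi_\theta$ is multiplicative on $\cF(U)$, comparing $Q\otimes U$ with $Q$ gives
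\begin{align}
\int_{\Theta_\pm}\psi_\theta(Q)\;\rho_\theta\big(1-\psi_\theta(U)\big)\,d\sigma=0. \label{eq:psi}
\end{align}
The weight $\rho_\theta(1-\psi_\theta(U))$ is bounded and nowhere zero.

The functions $\theta\mapsto\psi_\theta(Q)$ are bounded and continuous, include $1$, and are closed under products. They also separate the points of each of $\Theta_\pm$. Indeed,
\begin{align*}
\Phi_{C,\alpha}(G_\eps(w))=1+\eps\big(\chi_{C,\alpha}(w)-\alpha\cdot w\big)+O(\eps^2).
\end{align*}
The functions $\chi_{C,\alpha}$ of two distinct parameters and the coordinates $w_1,\dots,w_d$ are distinct characters of the monoid $V$, so they are linearly independent by Dedekind's lemma. A point-separating unital algebra of bounded continuous functions on a Polish space determines finite measures~\cite[Theorem 3.4.5]{EK}. So \eqref{eq:psi} shows that $\sigma$ vanishes on $\Theta_\pm$.

\emph{Order $1$.} What remains is an identity $\sum_{k\neq l}\sigma_{kl}D_1(Q_k\|Q_l)=0$. For $Q=G_\eps(w)$ with $w$ strictly positive, the term of first order in $\eps$ gives $\sum_{k\ne l}\sigma_{kl}\big(w_k\log(w_k/w_l)-w_k+w_l\big)=0$. Differentiating in $w_k$ and $w_l$ yields $\sigma_{kl}/w_l+\sigma_{lk}/w_k=0$. Hence all $\sigma_{kl}$ vanish.
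\end{proof}

\section{Automatic continuity on arbitrary alphabets}\label{sec:general}

Call a mixture \emph{tame} if the restriction of its measure to the parameters of order $\infty$ has finite support. For $d=2$ there are at most two such parameters, so every mixture is tame.

\begin{theorem}\label{thm:general}
Let $\D$ be an additive divergence on all experiments, and let $R$ be the mixture that agrees with it on finite ones. Then $\D\geq R$. If $R'$ is any tame mixture and $\D$ is finite wherever $R'$ is, then $\D=R$ wherever $R'$ is finite. In particular, if $R$ is tame, then $\D=R$ if and only if $\D$ is finite wherever $R$ is.
\end{theorem}

The choice $R'(P)=\sum_{k\neq l}D_\infty(P_k\|P_l)$ recovers the representation for bounded experiments in~\cite{MPST,H2,B}. Other choices give, for instance, all pairs with finite Kullback--Leibler divergence, or all pairs that are not mutually singular. Related results for unbounded random variables under stochastic dominance appear in~\cite{MAS,FMT}.

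The proof simulates an experiment from one of its own finite quantisations together with nearly uninformative independent observations.

\subsection{Two factorisations}

For $0<\delta<1$, let $N_\delta$ be the experiment on $\{-1,1\}^d$ with rows $2^{-d}(\one+\delta\omega)$. A similar finite experiment is used in~\cite{H2} to dominate bounded ones.

\begin{lemma}\label{lem:countable}
Every experiment $P$ has a countable quantisation $P'$ with $P'\otimes N_\delta\majo P$.
\end{lemma}

\begin{proof}
Take $\lambda=\sum_kP_k$. Partition the alphabet according to $\supp v$ and according to the consecutive powers of $1+\delta/d$ between which each nonzero $v_k$ lies. For a cell $A$ of positive measure, let $\lambda_A=\lambda(\cdot|A)$. Let $f_k$ be the density of $P_k(\cdot|A)$ with respect to $\lambda_A$, with $f_k=1$ if $P_k(A)=0$. Then $|f_k-1|\leq\delta/d$ on $A$.

On input $(A,\omega)$, sample from the probability measure $\big(1+\delta^{-1}\sum_l\omega_l(f_l-1)\big)\lambda_A$. Under hypothesis $k$ the mean of $\omega$ is $\delta e_k$, so the output given $A$ has law $f_k\lambda_A$.
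\end{proof}

\begin{lemma}\label{lem:factor}
Let $R'=R_{U,\mu}$ be tame, let $P$ be countable with $R'(P)<\infty$, and let $\eps>0$. Then there are a finite quantisation $B$ of $P$ and a countable experiment $T$ such that $B\otimes T\majo P$, $R'(T)\leq\eps$, and $T$ has a row with all entries at least $1-\eps$.
\end{lemma}

\begin{proof}
The claim is trivial for finite $P$, so let the alphabet be $\bbN$. Fix $\eta>0$.

\emph{Representatives.} Let $\theta_i=(k_i,\gamma_i,\infty)$ be the finitely many atoms of $\mu$ of order $\infty$. Their functions $L_i$ satisfy $L_i(x)\leq D_{\theta_i}(P)<\infty$ when $v_{k_i}(x)>0$. For the letters $x$ with a given row support $C$, consider the vectors of nonnegative integers
\begin{align*}
\big(\lfloor(D_{\theta_i}(P)-L_i(x))/\eta\rfloor\big)_{i:\,k_i\in C}.
\end{align*}
By Dickson's lemma, only finitely many of these vectors are minimal in the coordinate-wise order. So there are a finite set $J\subset\bbN$ and a map $j:\bbN\to J$ with
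\begin{align}
\supp v(j(x))=\supp v(x),\qquad L_i(x)\leq L_i(j(x))+\eta\quad\text{whenever }v_{k_i}(x)>0. \label{eq:dickson}
\end{align}

\emph{Construction.} For $n\geq\max J$, let $B_n$ be the quantisation that merges each $x>n$ into $j(x)$. Denote its rows by $b(y)$, $y\leq n$. Define $T_n$ on $\{*\}\cup\{x>n\}$ by the rows
\begin{align*}
t(x)=\frac{v(x)}{b(j(x))},\qquad t(*)=\one-\sum_{x>n}t(x),
\end{align*}
with $0/0=0$. As $n\to\infty$, we have $b(y)\downarrow v(y)$ for $y\in J$, and $t(*)\to\one$. From now on let $n$ be so large that $t(*)\geq\frac12\one$. Then $T_n$ is an experiment satisfying the relations of $U$.

On input $(y,x)$, output $x$ if $x\neq*$ and $j(x)=y$, and output $y$ otherwise. Applied to $B_n\otimes T_n$, this channel gives a letter $x>n$ the row $b(j(x))t(x)=v(x)$. It gives a letter $y\leq n$ the row $b(y)-\sum_{x>n:\,j(x)=y}v(x)=v(y)$. Thus $B_n\otimes T_n\majo P$.

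It remains to prove that
\begin{align}
\limsup_{n\to\infty}R'(T_n)\leq\eta\,\mu(\Theta(U)), \label{eq:small}
\end{align}
since we can then take $\eta$ small and $n$ large. By \eqref{eq:dickson}, $\limsup_nD_{\theta_i}(T_n)\leq\eta$. For type II we have $D_\theta(T_n)\leq-\log\min_lt_l(*)$, which tends to $0$ uniformly in $\theta$.

\emph{Finite orders.} Let $\theta=(k,\gamma,1+s)$ with $-\frac12\leq s<\infty$ and $D_\theta(P)<\infty$. The latter holds $\mu$-almost everywhere. Put $\phi(z)=(e^{sz}-1)/s$, read as $z$ when $s=0$. This function is increasing, $\phi(0)=0$, and $\phi(D_\theta(P))=\E_k\phi(L)$. Write $L_+=\max\{L,0\}$. Since $\phi(z)\geq1-e^{-z}$ and $\E_ke^{-L}\leq1$, we have
\begin{align}
\E_k\phi(L_+)\leq\phi(D_\theta(P))+1. \label{eq:plus}
\end{align}

Choose $K\geq\log2$ such that all nonzero entries of the rows $v(y)$, $y\in J$, are at least $e^{-K}$. This choice is independent of $n$ and $\theta$. The function $L'=(e_k-\gamma)\cdot\log t$ of $T_n$ satisfies $L'(*)\leq K$ and $L'(x)\leq L(x)+K$. Moreover $t_k(x)\leq e^Kv_k(x)$. Hence
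\begin{align*}
0\leq\phi(D_\theta(T_n))\leq t_k(*)\phi(L'(*))+e^K\sum_{x>n:\,v_k(x)>0}v_k(x)\,\phi(L_+(x)+K).
\end{align*}
The right-hand side tends to $0$, by \eqref{eq:plus} and the identity $\phi(z+K)=e^{sK}\phi(z)+\phi(K)$. So $D_\theta(T_n)\to0$.

The same estimates give
\begin{align*}
\phi(D_\theta(T_n)-K)\leq e^K\E_k\phi(L_+)\leq e^K\big(\phi(D_\theta(P))+1\big).
\end{align*}
If $s\geq0$, then $\phi$ is convex with $\phi(1)\geq1$, so the right-hand side is at most $\phi\big(e^K(D_\theta(P)+1)\big)$. If $s<0$, then $\phi(z)\leq z$, and $e^{sD_\theta(T_n)}\geq\min_lt_l(*)\geq\frac12$, so that $\phi'\geq\frac12$ on $[0,D_\theta(T_n)]$. In both cases
\begin{align*}
D_\theta(T_n)\leq K+2e^K\big(D_\theta(P)+1\big).
\end{align*}
This bound is $\mu$-integrable, and dominated convergence proves \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:basic}, $R(P)$ is the supremum of $\D(B)$ over the finite quantisations $B$ of $P$. So $\D\geq R$. For the other inequality we restrict to experiments satisfying the (E) relations imposed by $R'$, and delete repeated components.

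First let $P$ be countable with $R'(P)<\infty$. Take $B_i$ and $T_i$ from Lemma~\ref{lem:factor} with $\eps=2^{-i}$, and let $Y=\bigotimes_iT_i$. Lemma~\ref{lem:basic} gives $R'(Y)\leq1$. By monotonicity, additivity and the hypothesis, $\sum_i\D(T_i)\leq\D(Y)<\infty$. Therefore
\begin{align*}
\D(P)\leq\D(B_i)+\D(T_i)\leq R(P)+\D(T_i)\longrightarrow R(P).
\end{align*}

For arbitrary $P$ with $R'(P)<\infty$, take $P'$ from Lemma~\ref{lem:countable}. Then $R'(P')<\infty$, and so $\D(P)\leq R(P')+\D(N_\delta)\leq R(P)+\D(N_\delta)$. The experiment $N_\delta$ is finite with strictly positive rows. Thus $R'(N_\delta)$, and hence $\D(N_\delta)$, is finite. Every $D_\theta(N_\delta)$ is at most $\log\frac{1+\delta}{1-\delta}$. So Theorem~\ref{thm:finite} shows that $\D(N_\delta)\to0$ as $\delta\to0$.
\end{proof}

Since $Y$ is countable, the theorem also holds if $\D$ is only defined on countable experiments.

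\subsection{Tameness cannot be omitted}

\begin{prop}\label{prop:seven}
For $d=7$ there are an additive divergence $\D$ and a mixture $R$ that agree on finite experiments and satisfy $R\leq\D\leq2R$, but differ on a countable experiment.
\end{prop}

\begin{proof}
Index the components by $0,\dots,6$. Set $\D=R=\infty$ unless $P_0\ll P_l$ for all $l$. This amounts to imposing the relations of the experiment with $U_l$ uniform on $\{0,l\}$.

To each letter with $v_0>0$ attach two polynomials $f$ and $g$ of degree at most two. Their coefficients in the basis $(1-s)^2$, $2s(1-s)$, $s^2$ are $\log(v_0/v_l)$, for $l=1,2,3$ and for $l=4,5,6$ respectively. For $s,t\in[0,1]$, let $h_1(s)$, $h_2(t)$ and $h(s,t)$ be the $P_0$-essential suprema of $f(s)$, $g(t)$ and $\frac12(f(s)+g(t))$. Each is a quantity $D_\theta(P)$ of order $\infty$. With $\mathcal U$ a free ultrafilter on $\{2,3,\dots\}$, put
\begin{align*}
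R&=\int_0^1(h_1+h_2)\,ds+\int_0^{1/2}h(s,s)\,ds,\\
\D&=\int_0^1(h_1+h_2)\,ds+\lim_{n\to\mathcal U}\int_0^{1/2}h\big(s,s+\tfrac1n\big)\,ds.
\end{align*}
Limits along $\mathcal U$ preserve additivity and monotonicity. For finite experiments $h$ is continuous, so $\D=R$ there, and hence $\D\geq R$ everywhere. The bound $2h(s,t)\leq h_1(s)+h_2(t)$ gives $\D\leq2R$.

Now take one letter for each rational $r\in[0,1]$ and each $n\geq2$, with
\begin{align*}
f(s)=1-4n^2(s-r)^2,\qquad g(s)=f\big(s-\tfrac1n\big).
\end{align*}
This fixes each row up to a scalar. Choose the scalars so small that one further row, with entries in $[e^{-1/2},1]$, completes an experiment. For that row, $f,g\leq\frac12$ on $[0,1]$. For all other rows, $f,g\leq1$ and $f+g\leq0$. Hence $h_1,h_2\leq1$ and $h(s,s)\leq\frac12$. On the other hand, letting $r\to s$ gives $h(s,s+\frac1n)=1$. So $R<\infty$ and $\D\geq R+\frac14$ on this experiment.
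\end{proof}

\section{The correspondence between entropies and relative entropies}\label{sec:biject}

We now take $d=2$ and write experiments as pairs $(p,q)$. For a Borel probability measure $\mu$ on $[0,\infty]$ and $c\in[0,\infty]$, define
\begin{align*}
D_{\mu,c}(p\|q)=\int D_a(p\|q)\,d\mu(a)+c\,D_0(q\|p),\qquad H_\mu=\int H_a\,d\mu(a),\qquad\kappa(\mu)=\int\frac{d\mu(a)}{(1-a)_+}.
\end{align*}
In particular, $\kappa(\mu)=\infty$ whenever $\mu([1,\infty])>0$.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item[(a)] The relative entropies on finite alphabets are exactly the functions $D_{\mu,c}$. We have $\mfF(D_{\mu,c})=H_\mu$, and $\mu\mapsto H_\mu$ is a bijection onto the set of entropies.
\item[(b)] If $\kappa(\mu)=\infty$, exactly one relative entropy on finite alphabets has entropy $H_\mu$, and it is continuous in the second argument. If $\kappa(\mu)<\infty$, the functions $D_{\mu,c}$, $c\in[0,\infty]$, are distinct, and only $D_{\mu,0}$ is continuous in the second argument.
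\item[(c)] A relative entropy on arbitrary alphabets that restricts to $D_{\mu,c}$ on finite ones equals $D_{\mu,c}$ everywhere if and only if it is finite wherever $D_{\mu,c}$ is.
\item[(d)] The function $D_{\mu,c}$ on finite alphabets has exactly one extension to a relative entropy on arbitrary alphabets if and only if $\mu(\{\infty\})>0$ or $\kappa(\mu)+c<\infty$.
\end{enumerate}
\end{theorem}

As in~\cite{GT}, continuity is tested along sequences with full support. To illustrate the theorem, suppose a relative entropy induces the Shannon entropy and is finite wherever the Kullback--Leibler divergence is. Then it is the Kullback--Leibler divergence on every alphabet.

\begin{proof}[Proof of Theorem~\ref{thm:main}, (a) and (b)]
Each $D_{\mu,c}$ is clearly a relative entropy. Conversely, let $\D$ be one. It is finite at $(e_1,u^{(2)})$. It is infinite on pairs with disjoint supports, since these dominate all powers of $(e_1,u^{(2)})$. Theorem~\ref{thm:finite} leaves two possible domains of finiteness.

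The first consists of the pairs with $p\ll q$. The quantities indexed by $\Theta^\circ$ are then $D_a(p\|q)$ for $a>\frac12$, and $(1-a)D_a(p\|q)$ for $0\leq a\leq\frac12$. So $\D=D_{\mu,\infty}$ for a unique finite measure $\mu$.

The second consists of the pairs with intersecting supports. The quantities are then $(1-a)D_a(p\|q)$ for $0\leq a<1$, and $D_0(q\|p)$. So $\D=D_{\mu,c}$ with $\kappa(\mu)+c<\infty$. In both cases the normalisation gives $\mu$ total mass one.

Next, we have $D_a(p\|q)=\frac a{1-a}D_{1-a}(q\|p)\geq\frac a{1-a}D_0(q\|p)$ for $0<a<1$, while $D_a(p\|q)=\infty$ for $a\geq1$ and $p\not\ll q$. So if $\kappa(\mu)=\infty$, then $D_{\mu,0}$ is infinite whenever $p\not\ll q$, on any alphabet, and $c$ plays no role. If $\kappa(\mu)<\infty$, then $D_{\mu,c}(u^{(2)}\|e_1)=(\kappa(\mu)-1+c)\log2$ determines $c$.

Let $q_n\to q$ with $q_n$ of full support. For every $a$ we have $D_a(p\|q_n)\leq D_a(p\|q)+D_\infty(q\|q_n)$ and $\liminf_nD_a(p\|q_n)\geq D_a(p\|q)$. Since $D_\infty(q\|q_n)\to0$, Fatou's lemma shows that $D_{\mu,0}$ is continuous in $q$. The function $D_{\mu,c}$ agrees with $D_{\mu,0}$ when $q$ has full support. So it is continuous only if it equals $D_{\mu,0}$, and \eqref{eq:F} gives $\mfF(D_{\mu,c})=H_\mu$.

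Finally, $D_{\mu,0}$ determines $\mu$, by uniqueness on the first domain. The bijection of~\cite{GT} therefore shows that $\mu\mapsto H_\mu$ is a bijection onto the entropies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (c) and (d)]
The identities above show that $D_{\mu,c}$ is a R\'enyi mixture on arbitrary alphabets. It has the relations of the second domain if $\kappa(\mu)+c<\infty$, and those of the first otherwise. So (c) follows from Theorem~\ref{thm:general}.

For (d), let $\D$ be any extension and suppose that $D_{\mu,c}(p\|q)<\infty$. If $\mu(\{\infty\})>0$, then $q\geq\eps p$ for some $\eps\in(0,1)$, so $\big(e_1,(\eps,1-\eps)\big)\majo(p,q)$. If $\kappa(\mu)+c<\infty$, we use that $p$ and $q$ lie above a common measure of some mass $\eps\in(0,1)$, so $\big((\eps,1-\eps,0),(\eps,0,1-\eps)\big)\majo(p,q)$. In either case $\D$ is finite on the dominating finite pair. Hence $\D(p\|q)<\infty$, and (c) gives $\D=D_{\mu,c}$.

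Now assume that $\mu(\{\infty\})=0$ and $\kappa(\mu)+c=\infty$. Consider the pairs $X_i=\big((1-2\eps_i,2\eps_i),(1-\eps_i,\eps_i)\big)$. They have $D_\infty(X_i)=\log2$, and $D_a(X_i)\to0$ as $\eps_i\to0$ for each finite $a$. By dominated convergence we can choose $0<\eps_i\leq4^{-i}$ with $D_{\mu,c}(X_i)+D_i(X_i)\leq2^{-i}$.

By Lemma~\ref{lem:basic}, the pair $X=\bigotimes_iX_i$ is countable, $D_{\mu,c}(X)\leq1$, and $0<D_n(X)<\infty$ for all $n\in\bbN$. On the other hand, $D_n(X)\to D_\infty(X)=\infty$. With $\mathcal U$ a free ultrafilter on $\bbN$, set
\begin{align*}
\D(p\|q)=D_{\mu,c}(p\|q)+\lim_{n\to\mathcal U}\frac{D_n(p\|q)}{D_n(X)}.
\end{align*}
The added term is additive and monotone. It vanishes on finite pairs with $p\ll q$, and $D_{\mu,c}$ is already infinite on all other finite pairs. It equals $1$ at $X$. So $\D$ is a second extension.
\end{proof}

\section{Conclusion}

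On finite alphabets, additivity and data-processing alone determine the form of a divergence, for any number of distributions and any supports. For two distributions, an entropy fixes its relative entropy up to the single coefficient $c$. On arbitrary alphabets, the only further condition needed is the necessary one that the relative entropy be finite where its mixture is.

Two questions remain. We have not classified the extensions that violate this finiteness condition. We also do not know the least $d$ for which tameness is needed in Theorem~\ref{thm:general}; our results place it between $3$ and $7$.

\appendices

\section{Properties of R\'enyi mixtures}\label{app:renyi}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
For type I, the inequality of arithmetic and geometric means gives $\E_ke^{-L}\leq1$. Thus $D_\theta$ is well defined and nondecreasing in the order, and its values at orders $1$ and $\infty$ are limits from below. Additivity and the inequalities in parts 1) and 3) therefore pass to these two orders from the others.

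\emph{Positivity.} By monotonicity in the order it suffices to treat type II. The inequality of means gives $\Phi_{C,\alpha}(U)\leq1$. Equality requires all $U_k$ with $\alpha_k>0$ to coincide and to be carried by $\{\supp v\supseteq C\}$. This means $\alpha=e_k$ and $C=\up k$, which is excluded.

\emph{Parts 1) and 2).} Additivity follows from Fubini's theorem. H\"older's inequality on each cell shows that quantisation cannot increase $D_\theta$. For $\alpha\geq0$ it is applied to $\chi_{C,\alpha}$ directly. For order $a>1$ it is applied to $v_k=\chi^{1/a}\prod_lv_l^{\gamma_l(a-1)/a}$, with $\chi$ the integrand in \eqref{eq:typeI}. In particular $D_\theta\geq0$.

Take $\lambda=\sum_kP_k$, so that $v\in[0,1]^d$. Let $B_n$ record $\supp v$ and the dyadic cube of side $2^{-n}$ containing $v$. The cell averages $v^{(n)}$ converge uniformly to $v$ off a null set and have the same support. If $P$ violates a relation, so does $B_n$ for large $n$.

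If $P$ satisfies the relations of $U$, then $\liminf_nD_\theta(B_n)\geq D_\theta(P)$. This follows from bounded convergence for type II and for orders below $1$, from Fatou's lemma for orders in $[1,\infty)$, and from pointwise convergence for order $\infty$. At order $1$ we use $v_k\log(v_k/v_l)\geq-1$. Hence $D_\theta(P)=\lim_nD_\theta(B_n)$ is Borel in $\theta$, and Fatou's lemma in $\theta$ proves part 2).

For a general channel, the joint experiment of input and output has the same densities as the input, and so the same value of $R$. Every finite quantisation of the output is a quantisation of the joint experiment. Monotonicity now follows from part 2).

\emph{Part 3).} We may assume that all $T_i$ satisfy the relations of $U$. Call the distinguished letter $*$, and its row $t^i$. By the Borel--Cantelli lemma, $Y=\bigotimes_iT_i$ is carried by the sequences that are eventually $*$. The vectors $\tau^m=\prod_{i>m}t^i$ are strictly positive and tend to $\one$. The rows of $Y$ are the rows of $T_1\otimes\dots\otimes T_m$ multiplied by $\tau^m$, for $m\in\bbN$. So $Y$ satisfies the relations of $U$, and monotone convergence gives
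\begin{align*}
\Phi_{C,\alpha}(Y)=\lim_{m\to\infty}(\tau^m)^\alpha\prod_{i\leq m}\Phi_{C,\alpha}(T_i)=\prod_i\Phi_{C,\alpha}(T_i)
\end{align*}
for every $(C,\alpha)$ that occurs. Thus $D_\theta(Y)\leq\sum_iD_\theta(T_i)$ for all $\theta$, and we integrate against $\mu$.
\end{proof}

\end{document}
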